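\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremstar}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{questionstar}{Question}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\aS}{\mathsf{S}}
\newcommand{\aR}{\mathsf{R}}
\newcommand{\PP}{\mathbb{P}}
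\newcommand{\hpd}{\natural}
\newcommand{\rBl}{\mathrm{Bl}^{\rm ref}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title[HPD with degeneracy locus]{Refined blowing up along degeneracy loci, and homological projective duality over Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Leung proved that the refined blowing up of a Lefschetz category along the base locus of a linear system is homologically projectively dual to a linear section of the dual category. We extend their theorem from line bundles to vector bundles of any rank $r$. Projective spaces become Grassmannians, and the base locus becomes the degeneracy locus of $\ell$ sections. For this we define Lefschetz categories over Grassmannians, and prove biduality and the theorem on linear sections for them. The result holds in the optimal range $\ell\ge 2r$, with no smoothness or transversality hypothesis. One of the two dualities holds for an arbitrary subcategory in place of the Lefschetz center.
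\end{abstract}

\maketitle

\section{Introduction}

Kuznetsov's homological projective duality (HPD) \cite{K} describes the derived categories of zero loci of sections of a line bundle. To a Lefschetz category $\cA$ over $\PP(V)$ it attaches a Lefschetz category $\cA^\hpd$ over $\PP(V^\vee)$. A smaller space of sections $L\subset V^\vee$ may have a base locus. Carocci and Tur\v{c}inovi\'c \cite{CT} showed that the blowing up of this locus is dual to the linear section $\cA^\hpd_{\PP(L)}$, provided the locus is smooth, of expected dimension and of large codimension. Jiang and Leung \cite{JL} replaced the blowing up by a smaller \emph{refined blowing up}, and kept only the hypothesis of expected dimension. We consider the following problem.

\begin{questionstar}
Does the duality between refined blowing up and linear section hold for sections of a vector bundle of rank $r$?
\end{questionstar}

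In detail, let $X\to\Gr(r,V)$ be a morphism, with tautological subbundle $U$, and let $L\subset V^\vee$ have dimension $\ell$. The map $U\to L^\vee\otimes\sO_X$ defines a rational map $X\dashrightarrow\Gr(r,L^\vee)$, regular away from the locus where its rank drops. For $r\ge2$ this degeneracy locus is usually singular, and the common zero locus of $L$ is only its deepest stratum. Orlov's blowing up formula, which underlies \cite{CT,JL}, no longer applies. Moreover, we know of no version of HPD in the literature whose \emph{ambient} space is a Grassmannian. We construct such a version and answer the question affirmatively.

\subsection{Lefschetz categories over Grassmannians}
Let $\cA$ be a $\Gr(r,V)$-linear category with a thick subcategory $\cA_0$, called its \emph{center}. Kuznetsov's definition of $\cA^\hpd$ still makes sense, and gives a $\Gr(r,V^\vee)$-linear category. The difficulty is to find a substitute for the Lefschetz decomposition that survives duality, linear sections and blowing up.

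Let $\cA^{[s]}$ be generated by the categories $\cA_0\otimes\Sigma^\nu U^\vee$, where $\nu$ is a partition with at most $s$ columns. By successive mutations we construct functors $J_\lambda\colon\cA\to\cA_0$ indexed by partitions. The Lefschetz condition (Def.~\ref{def:lef}) is essentially
\[
J_\lambda(\cA^{[s]})=0\quad\text{whenever $\lambda$ has more than $s$ columns.}
\]
For $r=1$ this recovers exactly the usual moderate Lefschetz decompositions (Prop.~\ref{prop:rank1}). For every $r$ we prove that $\cA^\hpd$ is again Lefschetz, in the left-handed sense, that $(\cA^\hpd)^\hpd\simeq\cA$, and that orthogonal linear sections of $\cA$ and $\cA^\hpd$ have equivalent primitive components (Thm.~\ref{thm:HPD}).

\subsection{Refined blowing up and HPD with degeneracy locus}
Let $\beta\colon\widetilde G\to\Gr(r,V)$ be the blowing up of the degeneracy locus of $U\to L^\vee$, and let $\widetilde\cA$ be the base change of $\cA$ to $\widetilde G$. We define
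\[
\rBl_L\cA=\{C\in\widetilde\cA\mid \beta_*(C\otimes F)\in\cA^{[\ell-2r]}\ \text{for all } F\in\Perf(\Gr(r,L^\vee))\}.
\]
This category has a natural center (Def.~\ref{def:bl}). Write $\cA^\hpd_L$ for the restriction of $\cA^\hpd$ to $\Gr(r,L)$.

\begin{theoremstar}[Thm.~\ref{thm:main}]
Let $r\ge1$ and $\ell\ge2r$.
\begin{enumerate}
\item For every center $\cA_0$ there is a $\Gr(r,L)$-linear equivalence $(\rBl_L\cA)^\hpd\simeq\cA^\hpd_L$.
\item If $\cA$ is Lefschetz, then $\rBl_L\cA$ is Lefschetz over $\Gr(r,L^\vee)$, the category $\cA^\hpd_L$ is left Lefschetz over $\Gr(r,L)$, and each is the HPD of the other.
\end{enumerate}
\end{theoremstar}

The theorem of Jiang and Leung is the case where $r=1$, the category is Lefschetz, and the base locus has expected dimension (Rmk.~\ref{rmk:JL}). The bound $\ell\ge2r$ cannot be lowered, and the Lefschetz hypothesis cannot be omitted in (2) (Ex.~\ref{ex:sharp}). The proof rests on the observation that $\rBl_L\cA$ is a restriction of the universal family of primitive components of linear sections of $\cA$. Unlike \cite{JL}, it does not give an explicit semiorthogonal decomposition of the new center.

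\subsection{Applications}
It follows that refined blowings up can be composed (Cor.~\ref{cor:comp}). For Grassmann bundles we obtain dual pairs of determinantal schemes, and in a range of ranks we identify the refined blowing up with the category of a scheme (Cor.~\ref{cor:det}). Every category is Lefschetz for the trivial center $\cA_0=\cA$, and every classical Lefschetz category produces Lefschetz categories of higher rank (Ex.~\ref{ex:rank}). All our examples with $r\ge2$ are derived from these two sources.

\subsection{Relation to earlier work}
For $r=1$, Thm.~\ref{thm:HPD} is due to Kuznetsov \cite{K} and, over a general base and without transversality, to Perry \cite{P}. Later work on joins and cones \cite{JL2,KP1,KP2} also takes place over projective spaces. From \cite{K} we borrow the comparison of universal linear sections through flag varieties. The functor $\kappa$ below is a form of the Cayley trick, used for HPD by Thomas \cite{Th}. Affine cones and windows were used for HPD in \cite{BDFIK,R}, and the map $\gamma$ of \S\ref{sec:main} generalizes a construction of \cite{CT}.

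In higher rank, the unrefined blowing up has a semiorthogonal decomposition given by the Quot formula of Jiang and Toda \cite{J1,To,J2}. That formula is closely related to our results for Grassmann bundles and trivial centers, but we do not use it. The classical counterpart of our duality is Chaput's duality for subvarieties of Grassmannians \cite{Ch}.

\subsection{Convention}
The base $B$ is a quasi-compact separated scheme over a field of characteristic zero. Products are over $B$, and functors and fiber products are derived. We fix a vector bundle $V$ of rank $N\ge 2r$ on $B$, and put
\[
n=N-2r,\qquad G_k=\Gr(k,V),\qquad G=G_r,\qquad G^\vee=\Gr(r,V^\vee)=G_{N-r}.
\]
The letters $U,K,W$ denote both points and tautological subbundles of $G,G_k,G_{N-r}$. We write $\sL=W^\perp\subset V^\vee$.

A partition $\lambda$ has $\lambda_1$ columns, $h(\lambda)$ rows, transpose $\lambda^t$ and Schur functor $\Sigma^\lambda$, with $\Sigma^{(d)}=\Sym^d$. The notation $\lambda\subset a\times b$ means $h(\lambda)\le a$ and $\lambda_1\le b$.

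\section{Preliminaries}

\subsection{Generalities}\label{sec:gen}
We use the formalism of \cite[\S\S2--3]{P}. A \emph{$T$-linear category} $\cC$ is a small idempotent-complete stable $\infty$-category with an action of $\Perf(T)$. For $f\colon T'\to T$, the base change $\cC_{T'}=\cC\otimes_{\Perf(T)}\Perf(T')$ is thickly generated by the objects $f^*C\otimes F$. If $\cC=\Perf(X)$, then $\cC_{T'}=\Perf(X\times_TT')$ by \cite{BFN}. Base change preserves fully faithful linear functors and linear semiorthogonal decompositions. In a decomposition $\langle\cC_1,\cC_2\rangle$ we have $\Hom(\cC_2,\cC_1)=0$, and $\cC_1$ is called left admissible.

A morphism $f$ of smooth projective $B$-schemes induces adjoint functors $f^*\dashv f_*\dashv f^!=f^*(-)\otimes\omega_f$ on base changes. They satisfy the projection formula and Tor-independent base change, and they commute with the projectors of linear decompositions. Thus $Y\in\cC_{T'}$ lies in the base change of a component if and only if every $f_*(Y\otimes F)$ lies in that component. For a closed immersion $f$ it suffices to take $F=\sO$, since restrictions from $T$ thickly generate $\Perf(T')$.

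The \emph{span} of a class of objects is the thick $B$-linear subcategory they generate. An object is \emph{built from} given objects if it is a finite iterated extension of their shifts.

If $\cC$ is $T$-linear then so is $\cC^{\rm op}$, with $F$ acting as $F^\vee$. We identify $(\cC^{\rm op})_{T'}$ with $(\cC_{T'})^{\rm op}$ by $f^*C\otimes F\mapsto f^!C\otimes F^\vee$. By Grothendieck duality this preserves pushforwards and exchanges the two pullbacks. Every statement therefore has a \emph{mirror}: reverse the arrows and the order of decompositions, dualize the bundles by which one tensors, and exchange $f^*$ with $f^!$.

\begin{lemma}[cf. {\cite[\S3]{K}}]\label{lem:split}
Let $\Psi\colon\cX\to\cY$ be left adjoint to $\Phi$. Suppose $\cC\subset\cX$ is a thick subcategory which contains $\Phi(\cY)$ and on which the unit is invertible. Then $\Psi$ is fully faithful on $\cC$, we have $\Psi(\cX)=\Psi(\cC)$, and
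\[
\cX=\langle\cC,\ker\Psi\rangle,\qquad \cY=\langle\ker\Phi,\Psi(\cC)\rangle .
\]
The projectors onto $\cC$ and $\Psi(\cC)$ are $\Phi\Psi$ and $\Psi\Phi$.
\end{lemma}

\begin{proof}
By a triangle identity, the cone of each counit lies in $\ker\Phi$. Since $\Hom(\Psi\cX,\ker\Phi)=0$, we obtain the second decomposition, and the counit is invertible on $\Psi(\cX)$. By the other triangle identity, the fiber of each unit lies in $\ker\Psi$. This category is left orthogonal to $\Phi(\cY)=\cC$.
\end{proof}

\subsection{Grassmann bundles}
Let $E$ be a vector bundle of rank $a+b$ on $T$. Let $f\colon\Gr(a,E)\to T$ have tautological subbundle $\sR$ and quotient $\sQ$, and let $\cC$ be $T$-linear.

\begin{theorem}[Kapranov \cite{Kap}; Bott, see {\cite[Cor.~4.1.9]{W}}]\label{thm:KB}\
\begin{enumerate}
\item Every object $Y$ of $\cC_{\Gr(a,E)}$, or of its Ind-completion, is built from the objects $f^*Y_\lambda\otimes\Sigma^\lambda\sR$ with $\lambda\subset a\times b$, where
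\[
Y_\lambda=f_*(Y\otimes\Sigma^{\lambda^t}\sQ^\vee)[|\lambda|].
\]
\item Let $\lambda,\mu\subset a\times b$. Then $f_*(\Sigma^\mu\sR\otimes\Sigma^{\lambda^t}\sQ^\vee)$ is $\sO[-|\lambda|]$ if $\lambda=\mu$ and zero otherwise. Also $f_*(\Sigma^\lambda\sR^\vee\otimes\Sigma^\mu\sR)=\Sigma^{\lambda/\mu}E^\vee$.
\item Let $h(\mu)\le b$. The natural map $\Sigma^\mu E\to f_*\Sigma^\mu\sQ$ is invertible. For a partition $\alpha\ne0$, the complex $f_*(\Sigma^\mu\sQ\otimes\Sigma^\alpha\sR)$ is zero or a shift of $\Sigma^\nu E$, with
\[
h(\nu)=b+h(\alpha),\qquad \nu_1\le\max(\mu_1,\alpha_1-b).
\]
\end{enumerate}
\end{theorem}

We call the $Y_\lambda$ the \emph{coefficients} of $Y$. Part (1) is the resolution of the diagonal, and the roles of $\sR$ and $\sQ^\vee$ in it may be exchanged. For (3), Bott's algorithm adds $(a+b-1,\dots,0)$ to $(\mu,\alpha)$ and sorts the result. The last $a-h(\alpha)$ entries are $a-h(\alpha)-1,\dots,0$, and all the others exceed $a-h(\alpha)$. This gives $h(\nu)$, and the largest entry gives $\nu_1$.

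\subsection{Polynomial modules}
We also write $\sL$ for the standard representation of $\mathrm{GL}_r$. For a vector bundle $E$ on $T$, put $\aS_E=\Sym(\sL\otimes E^\vee)$. This is the algebra of functions on the stack $[\Hom(\sO^r,E)/\mathrm{GL}_r]$. The stack contains $\Gr(r,E)$ as an open substack, on which $\sL$ is the tautological subbundle.

A \emph{polynomial $\aS_E$-module} in $\cC$ is an equivariant $\aS_E$-module of the form
\[
M=\bigoplus_{h(\lambda)\le r}M^\lambda\otimes\Sigma^\lambda\sL,\qquad M^\lambda\in\Ind\cC .
\]
It is graded by $|\lambda|\ge0$. We call the $M^\lambda$ its \emph{components}, and write $M^\circ$ for its restriction to $\Gr(r,E)$. The \emph{generators} $g_\lambda(M)$ are the components of $M\otimes_{\aS_E}\sO$. The \emph{width} of $M$ is $w_E(M)=\sup\{\lambda_1\mid g_\lambda(M)\ne0\}$.

\begin{lemma}\label{lem:window}\
\begin{enumerate}
\item A module of finite width is built from the free modules $g_\lambda(M)\otimes\Sigma^\lambda\sL\otimes\aS_E$.
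\item If $E'\subset E$ is a subbundle of corank $d$ and $M$ is a polynomial $\aS_{E'}$-module, then $w_E(M)=w_{E'}(M)+d$.
\item The functor $M\mapsto M^\circ$ is an equivalence from the modules of width at most $\rk E-r$ to $\Ind\cC_{\Gr(r,E)}$. It takes generators to coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lowest degree part $M_d$ of $M$ is also that of $M\otimes_{\aS_E}\sO$. In particular a module without generators is zero. The cone of $M_d\otimes\aS_E\to M$ has the same generators as $M$, except that those of degree $d$ are removed. Only finitely many degrees occur, so we conclude by induction.

(2) Vanishing can be checked on a finite open cover of $T$, so we may assume $E=E'\oplus\sO^d$. Then
\[
M\otimes_{\aS_E}\sO\simeq(M\otimes_{\aS_{E'}}\sO)\otimes\textstyle\bigoplus_i\bigwedge^i(\sL^{\oplus d})[i].
\]
Every constituent of the exterior algebra has at most $d$ columns, and $(\det\sL)^d$ is one of them.

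(3) This is the usual window for a Grassmannian, as in \cite{DS}. By Cauchy's formula, the invariants in $\Sigma^\lambda\sL^\vee\otimes\Sigma^\mu\sL\otimes\aS_E$ are $\Sigma^{\lambda/\mu}E^\vee$. Restriction to the Grassmannian is fiberwise injective on them, so it is an isomorphism in the range of Thm.~\ref{thm:KB}(2). Together with (1) this gives full faithfulness. The remaining claims follow from Thm.~\ref{thm:KB}(1),(2).
\end{proof}

\subsection{Lefschetz categories}
Let $\cA$ be a $G$-linear category. A \emph{center} is any thick $B$-linear subcategory $\cA_0\subset\cA$. For $s\ge0$ let $\cA^{[s]}$ be the span of the categories $\cA_0\otimes\Sigma^\nu U^\vee$ with $\nu\subset r\times s$. By the Littlewood--Richardson rule,
\begin{equation}\label{eq:LR}
\cA^{[s]}\otimes\Sigma^\nu U^\vee\subset\cA^{[s+\nu_1]} .
\end{equation}

Suppose now that $\cA=\langle\cA_0,\cN\rangle$. Let $T$ be $B$ or some $G_k$, and let $E\subset V^\vee\otimes\sO_T$ be a subbundle. On $G\times T$ consider the algebra
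\[
\aR_E=\Sym\big(\sL\otimes[U\to E^\vee]\big),
\]
with $U$ in cohomological degree $-1$. It is the Koszul algebra over $\aS_E$ for the vanishing of $\sL\to E\to U^\vee$. In the two extreme cases,
\[
\aR_0=\textstyle\bigoplus_i\bigwedge^i(\sL\otimes U)[i],\qquad \aR_{V^\vee}\simeq\aS_{U^\perp}.
\]
Call a polynomial $\aR_E$-module in $\cA_{G\times T}=\langle(\cA_0)_T,\cN_T\rangle$ \emph{local} if its components lie in $\Ind(\cA_0)_T$. Call it \emph{null} if it lies in the localizing subcategory generated by the free modules $A\otimes\Sigma^\lambda\sL\otimes\aR_E$ with $A\in\cN_T$.

\begin{lemma}\label{lem:loc}
Every polynomial $\aR_E$-module $M$ lies in a functorial triangle $\hat p'M\to M\to\hat pM$, with $\hat p'M$ null and $\hat pM$ local. If the components of $M$ are compact, so are those of $\hat pM$. The triangle is preserved by the following operations:
\begin{itemize}
\item tensoring with $\Sigma^\lambda\sL$ or with an object of $\Perf(T)$;
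\item restriction and extension of scalars along $\aR_E\to\aR_{E'}$, for a subbundle $E'\subset E$;
\item pushforward along $T\to B$, when $E$ is $0$ or $V^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
Local modules form the right orthogonal of the null modules, so the triangle is unique and functorial if it exists. Put $M^{(0)}=M$. Let $P_d$ be the $\Ind\cN_T$-component of the degree $d$ part of $M^{(d)}$, and let $M^{(d+1)}$ be the cone of $P_d\otimes\aR_E\to M^{(d)}$. This step does not change degrees below $d$, and it puts the degree $d$ part in $\Ind(\cA_0)_T$. The colimit is the required $\hat pM$. Each degree is changed finitely often, so compactness of components is preserved.

All the listed operations preserve both local and null modules. For change of scalars, this follows from the finite Koszul resolution of $\aR_{E'}$ by the modules $\bigwedge^i(\sL\otimes(E/E')^\vee)\otimes\aR_E$, because $E/E'$ comes from $T$.
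\end{proof}

Regard $A\in\cA_{G\times T}$ as an $\aR_0$-module concentrated in degree zero. Denote the components of $\hat pA$ by $J_\lambda(A)$, and those of $\hat p'A$ by $J'_\lambda(A)$. For $T=B$ we obtain exact functors $J_\lambda\colon\cA\to\cA_0$, which depend on $U$ but not on its embedding in $V$. The functor $J_0$ is the projector onto $\cA_0$. We have $J'_\lambda=J_\lambda[-1]$ for $\lambda\ne0$, and every $J'_\lambda$ vanishes on $\cA_0$.

\begin{definition}\label{def:lef}
A $G$-linear category $\cA$ with center $\cA_0$ is \emph{Lefschetz} if $\cA_0$ is left admissible, $\cA^{[n]}=\cA$, and
\[
J_\lambda(\cA^{[s]})=0\quad\text{for all }\lambda_1>s\ge0 .
\]
It is \emph{left Lefschetz} if $\cA^{\rm op}$ is Lefschetz with center $\cA_0^{\rm op}$.
\end{definition}

For the \emph{trivial center} $\cA_0=\cA$ we have $\hat p=\mathrm{id}$, so $\cA$ is both Lefschetz and left Lefschetz.

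\begin{proposition}\label{prop:rank1}
For $r=1$, the category $\cA$ is Lefschetz if and only if there is a semiorthogonal decomposition
\[
\cA=\langle\cA_0,\cA_1(1),\dots,\cA_{N-2}(N-2)\rangle,\qquad\cA_0\supset\cA_1\supset\dots\supset\cA_{N-2},
\]
in which some components may be zero.
\end{proposition}

\begin{proof}
There is a triangle $A(-1)\otimes\sL[1]\to A\otimes\aR_0\to A$. It gives
\begin{equation}\label{eq:rec}
J_{w+1}(A)=J_w(A(-1))[2]\qquad\text{for }A\in\cN,\ w\ge0 .
\end{equation}
Suppose the decomposition exists. For $t\le s<j$, the category $\cA_0(t)$ is right orthogonal to $\cA_j(j)$, since $\cA_j\subset\cA_{j-t}$. Hence $\cA^{[s]}=\langle\cA_0,\dots,\cA_s(s)\rangle$. If $A\in\cA_t$, then $A(1),\dots,A(t)$ lie in $\cN$, so \eqref{eq:rec} gives $J_w(A(t))=0$ for $w\ne t$. Thus $\cA$ is Lefschetz.

Conversely, let $\cA$ be Lefschetz. Put $\cN_s=\bigcap_{0\le t<s}\cN(t)={}^\perp\cA^{[s-1]}$ and $\cA_s=\cA_0\cap\cN_s(-s)$. The $\cA_s$ decrease, and $\cN_{n+1}=0$. If $A\in\cN_s\cap\cA^{[s]}$, then \eqref{eq:rec} gives $J_w(A(-s))=0$ for $w>0$. So all $J_w$ kill the $\cN$-component of $A(-s)$. By \eqref{eq:rec} again, this component lies in every $\cN_t$, and it vanishes. Therefore $\cN_s\cap\cA^{[s]}=\cA_s(s)$.

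Assume inductively that $\cA=\langle\cA_0,\dots,\cA_{s-1}(s-1),\cN_s\rangle$. For $A\in\cN_s$ let $A\to Y$ be the universal map to $\cA_0(s)$. It factors through the $\cN_s$-component $Y'$ of $Y$, and $Y'\in\cN_s\cap\cA^{[s]}=\cA_s(s)$. By universality $Y$ is a retract of $Y'$. So $Y\in\cA_s(s)$, and the fiber of $A\to Y$ lies in $\cN_{s+1}$. This proves $\cN_s=\langle\cA_s(s),\cN_{s+1}\rangle$.
\end{proof}

\section{HPD over Grassmannians}

\subsection{The HPD category and universal linear sections}
Fix a $G$-linear category $\cA$ with a center. Throughout this section
\[
r\le k\le N-r,\qquad s=N-r-k .
\]
Put $\Fl_k=\{U\subset K\}\subset G\times G_k$ and $Q=\Fl_{N-r}=\{U\subset W\}$. Their projections to $G$ are denoted by $\pi$. The universal linear sections of $\cA$, and their \emph{primitive components}, are
\[
\cX_k=\cA_{\Fl_k},\qquad
\cC_k=\{C\in\cX_k\mid\pi_*(C\otimes F)\in\cA^{[s]}\ \text{for all }F\in\Perf(G_k)\}.
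\]

\begin{definition}
Put $\cH(\cA)=\cA_Q$. The \emph{HPD category} of $\cA$ is the $G^\vee$-linear category
\[
\cA^\hpd=\cC_{N-r}=\{Y\in\cH(\cA)\mid\pi_*(Y\otimes F)\in\cA_0\ \text{for all }F\in\Perf(G^\vee)\}.
\]
\end{definition}

This definition is its own mirror, and for $r=1$ it is the usual one. We abbreviate $\cH=\cH(\cA)$ and $\cB=\cA^\hpd$. Consider the maps
\[
\Fl_k\xleftarrow{\ e\ }\{U\subset K\subset W\}\xrightarrow{\ j\ }Z_k=\{U\subset W\supset K\}\xrightarrow{\ q\ }Q .
\]
The functor $\kappa=j_*e^*\colon\cX_k\to\cA_{Z_k}$ has right adjoint $\kappa^!=e_*j^!$. For $Y\in\cA_{Z_k}$ put
\[
\rho_\mu(Y)=\pi_*q_*\big(Y\otimes\Sigma^\mu(W/K)\big)\in\cA .
\]
The map $j$ embeds the zero locus of a regular section of $U^\vee\otimes W/K$. The Koszul complex and Cauchy's formula show that
\begin{equation}\label{eq:Koszul}
\pi_*\kappa^!Y\ \text{ is built from }\ \rho_{\nu^t}(Y)\otimes\Sigma^\nu U^\vee,\qquad \nu\subset r\times s .
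\end{equation}

Let $\cY_k\subset\cA_{Z_k}$ be the base change of $\cB$ along $\{K\subset W\}\to G^\vee$. These are the universal linear sections of $\cB$; in particular $\cY_r=\cH(\cB)$. When $\cB$ is left admissible in $\cH$, we write $p'\to\mathrm{id}\to p$ for the triangle of projectors of $\cH=\langle\cB,{}^\perp\cB\rangle$ and for its base changes. We then have adjoint $G_k$-linear functors
\[
\Psi_k=p\kappa\colon\cX_k\to\cY_k,\qquad\Phi_k=\kappa^!\colon\cY_k\to\cX_k .
\]

\begin{theorem}\label{thm:HPD}
Let $\cA$ be a Lefschetz category over $G$.
\begin{enumerate}
\item The category $\cB$ is left admissible in $\cH$. It is left Lefschetz over $G^\vee$, with center $\cB_0=p\pi^*(\cA)\simeq\cA_0$.
\item The functor $\Psi_r$ is a $G$-linear equivalence $\cA\simeq\cB^\hpd$. It takes $\cA_0$ to the center given by the mirror of (1).
\item Let $\cB^{[t]}$ be the span of the categories $\cB_0\otimes\Sigma^\nu\sL$ with $\nu\subset r\times t$, and put
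\[
\cC'_k=\{Y\in\cY_k\mid q_*(Y\otimes F)\in\cB^{[k-r]}\ \text{for all }F\in\Perf(G_k)\}.
\]
Then $\cX_k=\langle\cC_k,\ker\Psi_k\rangle$ and $\cY_k=\langle\ker\Phi_k,\cC'_k\rangle$, and $\Psi_k,\Phi_k$ induce inverse $G_k$-linear equivalences $\cC_k\simeq\cC'_k$.
\end{enumerate}
\end{theorem}

We will prove the theorem under the following hypothesis, which turns out to be equivalent to the Lefschetz condition.

\medskip
\noindent\textbf{Condition $(*)$.} \emph{The center $\cA_0$ generates $\cA$ as a thick $G$-linear category, $\cB$ is left admissible in $\cH$, and the functors
\[
\epsilon_\mu(A)=\pi_*p'\big(\pi^*A\otimes\Sigma^\mu(W/U)\big),\qquad\mu\subset n\times r,
\]
vanish on $\cA^{[t]}$ whenever $t=0$ or $h(\mu)>t$.}

\subsection{Two criteria}
Let $i\colon\Fl_k\to G\times G_k$ be the inclusion. The map $K^\perp\to U^\vee$ vanishes on $\Fl_k$. So for $C\in\cX_k$ we may regard
\[
\hat\kappa C=i_*(C\otimes\aS_{K^\perp})
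\]
as a polynomial $\aR_{K^\perp}$-module. Over the open substack $G\times\Gr(r,K^\perp)$, the algebra $\aR_{K^\perp}$ is the Koszul resolution of $\sO_{Z_k}$. Thus $\aR_{K^\perp}$-modules restrict to objects of $\Ind\cA_{Z_k}$, and $(\hat\kappa C)^\circ=\kappa C$. Extension of scalars to $\aR_0$ turns $\hat\kappa C$ into $i_*C$ placed in degree zero. By Lem.~\ref{lem:loc},
\begin{equation}\label{eq:gen}
\text{the generators of $\hat p'\hat\kappa C$ over $\aS_{K^\perp}$ are the objects $J'_\lambda(i_*C)$.}
\end{equation}
By the same lemma, the pushforward to $G$ of $J'_\lambda(i_*C)\otimes F$ is $J'_\lambda(\pi_*(C\otimes F))$ for every $F\in\Perf(G_k)$.

\begin{proposition}\label{prop:star}
A Lefschetz category satisfies $(*)$.
\end{proposition}

\begin{proof}
Generation follows from $\cA^{[n]}=\cA$. Take $k=r$, $A\in\cA=\cX_r$ and $M=\hat p'\hat\kappa A$. By \eqref{eq:gen}, the generators of $M$ over $\aS_{K^\perp}$ are compact and vanish for $\lambda_1>n=\rk K^\perp-r$. By Lem.~\ref{lem:window}, the pushforward of $M^\circ$ to $G\times\Gr(r,K^\perp)$ is compact, with coefficients $J'_\lambda(i_*A)$. Hence the pushforward of $M^\circ\otimes F$ to $G$ is compact for every $F\in\Perf(Z_r)$. Since $Z_r\to G$ is a tower of two Grassmann bundles, $M^\circ$ is compact by Thm.~\ref{thm:KB}(1).

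Restrict the triangle of Lem.~\ref{lem:loc} to $Z_r$ and apply $q_*(-\otimes\Sigma^\mu(W/K))$. We obtain a triangle
\[
q_*\big(M^\circ\otimes\Sigma^\mu(W/K)\big)\to\pi^*A\otimes\Sigma^\mu(W/U)\to Y
\]
in $\cH$. Here $Y\in\cB$, because $\hat p\hat\kappa A$ is local. Because $M$ is null, the first term lies in the localizing subcategory generated by $\pi^*\cN\otimes\Perf(G^\vee)$, so it is left orthogonal to $\cB$. The middle terms generate $\cH$, so $\cB$ is left admissible. Applying $\pi_*$ to the first term gives $\epsilon_{\lambda^t}(A)\simeq J'_\lambda(A)[-|\lambda|]$, and the required vanishing follows.
\end{proof}

\begin{proposition}\label{prop:crit}
Suppose $\cA=\langle\cA_0,\cN\rangle$, and let $C\in\cX_k$. Assume that for every $F\in\Perf(G_k)$ there is a triangle
\[
Y'\to q_*\kappa(C\otimes F)\to Y
\]
in $\cH$, with $Y\in\cB$ and $\pi_*(Y'\otimes\Sigma^\mu(W/U))\in\cN$ for all $\mu\subset n\times r$. Then $J_\lambda(\pi_*C)=0$ for $\lambda_1>s$.
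\end{proposition}

\begin{proof}
Let $\hat q_*$ be restriction of scalars to $\aR_{V^\vee}\simeq\aS_{U^\perp}$, followed by pushforward along $G_k\to B$. The module
\[
P=\hat q_*\hat\kappa(C\otimes F)=\pi_*(C\otimes F\otimes\aS_{K^\perp})
\]
restricts to $q_*\kappa(C\otimes F)$ on $Q=\Gr(r,U^\perp)$. Lem.~\ref{lem:window}(2), applied on $\Fl_k$, gives $w_{U^\perp}(P)\le k-r\le n$. By Lem.~\ref{lem:window}(3), the given triangle lifts to a triangle $\hat Y'\to P\to\hat Y$ of $\aS_{U^\perp}$-modules of width at most $n$. Their widths over $\aS_{V^\vee}$ are at most $n+r=N-r$.

The generators of $\hat Y'$ over $\aS_{U^\perp}$ lie in $\cN$, so $\hat Y'$ is null by Lem.~\ref{lem:window}(1). The generators of $\hat Y$ over $\aS_{V^\vee}$ are the coefficients of the pushforward of $Y$ to $G\times G^\vee$. These lie in $\cA_0$, and $V$ comes from $B$, so $\hat Y$ is local.

Put $M=\hat p'\hat\kappa C$. We have shown that $\hat q_*(M\otimes F)=\hat p'P=\hat Y'$ has width at most $N-r$ over $\aS_{V^\vee}$. As this holds for all $F$, we get $w_{V^\vee}(M)\le N-r$. Lem.~\ref{lem:window}(2) then gives $w_{K^\perp}(M)\le N-r-k=s$. Now use \eqref{eq:gen} and push forward to $G$.
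\end{proof}

\subsection{Proof of the duality theorem}
To compare different values of $k$, we write $K_0$ for the subspace $K$ in $Z_r$ and use the correspondence
\[
Z_k\xleftarrow{\ a\ }\{U\subset W\supset K\supset K_0\}\xrightarrow{\ b\ }Z_r .
\]
The functor $\theta=b_*a^!$ has left adjoint $\theta^*=a_*b^*$, and both commute with $p$. The map $a$ identifies the locus $K_0=U$ with the image of $j$. So flat base change gives $\theta^*\kappa\simeq\kappa\pi^*$, and therefore
\begin{equation}\label{eq:theta}
\theta^*\Psi_r\simeq\Psi_k\pi^*,\qquad\Phi_r\theta\simeq\pi_*\Phi_k .
\end{equation}
By Thm.~\ref{thm:KB}(2), $a_*\Sigma^\nu(K/K_0)^\vee=0$ for $0<\nu_1\le r$. Hence for $\mu_1\le r$ the natural map $\Sigma^\mu(W/K)^\vee\to a_*\Sigma^\mu(W/K_0)^\vee$ is invertible. By adjunction it induces
\begin{equation}\label{eq:thetamu}
q_*\big(\theta Y\otimes\Sigma^\mu(W/K_0)\big)\simeq q_*\big(Y\otimes\Sigma^\mu(W/K)\big)\qquad(\mu_1\le r).
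\end{equation}

\begin{lemma}\label{lem:key}
Assume $(*)$. Let $C\in\cX_k$ have coefficients $C_\alpha\in\cA$ with respect to $\Fl_k=\Gr(k-r,V/U)$, and let $\eta_C\colon C\to\Phi_k\Psi_kC$ be the unit.
\begin{enumerate}
\item The functor $\Psi_r$ is fully faithful.
\item If all $C_\alpha$ lie in $\cA^{[s]}$, then $\pi_*\eta_C$ is invertible, and there is a triangle
\[
\Psi_r\pi_*C\to\theta\Psi_kC\to D_C
\]
in $\cY_r$ with $\rho_\mu(D_C)=0$ for all $\mu\subset n\times r$. In particular $\Phi_rD_C=0$.
\item Let $t\ge0$. If all $C_\alpha$ lie in $\cA^{[s+t]}$, and $C_\alpha=0$ whenever $h(\alpha)\le t$, then $\pi_*C=\pi_*\Phi_k\Psi_kC=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\ne\nu\subset n\times r$ we have $\pi_*\Sigma^\nu(W/U)=0$, and so
\begin{equation}\label{eq:eps}
\pi_*p\big(\pi^*A\otimes\Sigma^\nu(W/U)\big)\simeq\epsilon_\nu(A)[1].
\end{equation}

(1) Take $k=r$. Then $q_*(\kappa A\otimes\Sigma^\mu(W/K))=\pi^*A\otimes\Sigma^\mu(W/U)$. Only the term $\nu=0$ of \eqref{eq:Koszul} survives for $Y=\kappa A$, so the natural map $\kappa^!\kappa A\to\rho_0(\kappa A)=A$ is invertible. It is left inverse to the unit, so $\kappa$ is fully faithful. Next, $\rho_\mu(p'\kappa A)=\epsilon_\mu(A)$. By \eqref{eq:Koszul}, the functor $\kappa^!p'\kappa$ therefore vanishes on $\cA_0$. It is $G$-linear, so it vanishes on $\cA$. Thus $\mathrm{id}\simeq\Phi_r\Psi_r$.

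(2) Let $u\colon\kappa\pi_*C\to\theta\kappa C$ be adjoint to the map $\theta^*\kappa\pi_*C=\kappa\pi^*\pi_*C\to\kappa C$, and let $D_C$ be the cone of $p(u)$. This construction is exact in $C$. To prove that $\rho_\mu(D_C)=0$, we may thus assume
\[
C=\pi^*A\otimes\Sigma^\alpha(K/U),\qquad\alpha\subset(k-r)\times(r+s),\quad A\in\cA^{[s]}.
\]
The map $g=qj$ is the Grassmann bundle $\Gr(k-r,W/U)\to Q$, with quotient bundle $W/K$ of rank $s$. By \eqref{eq:thetamu}, the functor $q_*(-\otimes\Sigma^\mu(W/K_0))$ takes the target of $u$ to
\begin{equation}\label{eq:Bott}
q_*\big(\kappa C\otimes\Sigma^\mu(W/K)\big)=\pi^*A\otimes g_*\big(\Sigma^\mu(W/K)\otimes\Sigma^\alpha(K/U)\big).
\end{equation}

If $\alpha\ne0$, the source of $u$ is zero. By Thm.~\ref{thm:KB}(3), the object \eqref{eq:Bott} is zero or a shift of $\pi^*A\otimes\Sigma^\nu(W/U)$, with $\nu_1\le r$ and $h(\nu)=s+h(\alpha)$.

If $\alpha=0$, then $u$ is the unit $\kappa A\to\theta\theta^*\kappa A$. The isomorphism \eqref{eq:thetamu} is induced by the quotient map $W/K_0\to W/K$, and $\kappa A$ is pushed forward from the locus $K_0=U$. So $u$ becomes the tensor product of $\pi^*A$ with the natural map $\Sigma^\mu(W/U)\to g_*\Sigma^\mu(W/K)$. This map is invertible if $h(\mu)\le s$, and its target is zero otherwise.

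In all cases the cone is zero or a shift of $\pi^*A\otimes\Sigma^\nu(W/U)$, with $\nu\subset n\times r$ and $h(\nu)>s$. Applying $\pi_*p$ to it gives $\rho_\mu(D_C)$, which vanishes by \eqref{eq:eps} and $(*)$. By \eqref{eq:Koszul}, $\Phi_rD_C=0$.

Finally, consider the map $\Psi_k\pi^*\pi_*C\to\Psi_kC$. Its adjoint under $\Psi_k\pi^*\dashv\pi_*\Phi_k$ is $\pi_*\eta_C$. Its adjoint under the isomorphic adjunction $\theta^*\Psi_r\dashv\Phi_r\theta$ is
\[
\pi_*C\to\Phi_r\Psi_r\pi_*C\xrightarrow{\Phi_rp(u)}\Phi_r\theta\Psi_kC .
\]
Both of these arrows are invertible, so $\pi_*\eta_C$ is invertible.

(3) We may assume $C=\pi^*A\otimes\Sigma^\alpha(K/U)$ with $A\in\cA^{[s+t]}$ and $h(\alpha)>t$. Then $\pi_*C=0$. In \eqref{eq:Bott} we now have $h(\nu)>s+t$, so $\rho_\mu(\Psi_kC)=0$ whenever $\mu_1\le r$. Apply \eqref{eq:Koszul}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:HPD}]
By Prop.~\ref{prop:star} condition $(*)$ holds. We use no other hypothesis.

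\medskip\noindent\emph{Step 1: primitive components.}
For $Y\in\cY_k$, all $\rho_\mu(Y)$ lie in $\cA_0$. So $\Phi_k(\cY_k)\subset\cC_k$ by \eqref{eq:Koszul} and linearity. The coefficients of an object $C\in\cC_k$ are shifts of $\pi_*(C\otimes\Sigma^{\alpha^t}K^\perp)$, so they lie in $\cA^{[s]}$. By Lem.~\ref{lem:key}(2), $\pi_*(\eta_C\otimes F)$ is invertible for all $F\in\Perf(G_k)$, and hence $\eta_C$ is invertible. By Lem.~\ref{lem:split}, $\Psi_k$ is fully faithful on $\cC_k$, and
\begin{equation}\label{eq:sod}
\cX_k=\langle\cC_k,\ker\Psi_k\rangle,\qquad\cY_k=\langle\ker\Phi_k,\Psi_k\cC_k\rangle,\qquad\Psi_k\cX_k=\Psi_k\cC_k .
\end{equation}

\medskip\noindent\emph{Step 2: the dual center.}
The functor $p\pi^*\colon\cA\to\cB$ is left adjoint to $\pi_*$, which takes values in $\cA_0$. The unit is invertible on $\cA_0$, since $\epsilon_0$ vanishes there. Lem.~\ref{lem:split} gives $\cB_0\simeq\cA_0$ and $\cB=\langle\ker\pi_*,\cB_0\rangle$.

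The category $\cX_k$ is generated by the objects $\pi^*A\otimes\Sigma^\nu K^\perp$ with $\nu_1\le k-r$. For such $\nu$, the sequence $0\to\sL\to K^\perp\to(W/K)^\vee\to0$ and Thm.~\ref{thm:KB}(2) give $g_*\Sigma^\nu K^\perp=\Sigma^\nu\sL$. So $q_*\Psi_k$ sends these generators to $p\pi^*A\otimes\Sigma^\nu\sL$. It follows that
\begin{equation}\label{eq:span}
\cB^{[k-r]}\ \text{ is the span of }\ q_*\Psi_k\cC_k .
\end{equation}
For $k=N-r$ this says that $\cB^{[n]}=\cB$. For $k=r$ it shows, by linearity, that $\Psi_r\cA\subset\cB^\hpd$.

\medskip\noindent\emph{Step 3: $\cB$ is left Lefschetz.}
We apply the mirror of Prop.~\ref{prop:crit} to $\cB$, identifying subspaces of $V^\vee$ with their annihilators in $V$. The data in the first row below are replaced by those in the second:
\[
\begin{array}{ccccccc}
\cX_{N-k}&\cH&\pi_*&q_*\kappa&\Sigma^\mu(W/U)&\cN&s\\[2pt]
\cY_k&\cY_r&q_*&\theta&\Sigma^\mu(W/K_0)&\ker\pi_*&k-r
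\end{array}
\]
For $C\in\cC_k$, the triangles of Lem.~\ref{lem:key}(2) for the objects $C\otimes F$ are exactly those required for $\Psi_kC$. So the mirror functors $J_\lambda$ vanish on $q_*\Psi_kC$ for $\lambda_1>k-r$. Together with Step 2, this proves (1).

\medskip\noindent\emph{Step 4: biduality.}
For $k=N-r$ we have $\cC_k=\cB$ and $\theta=q^!$. For $Y\in\cB$, Lem.~\ref{lem:key}(2) gives a triangle
\begin{equation}\label{eq:bidual}
\Psi_r\pi_*Y\to q^!Y\to D_Y ,
\end{equation}
which is the decomposition of $q^!Y$ in $\cY_r=\langle\ker\Phi_r,\Psi_r\cA\rangle$. The objects $q^!Y\otimes F$ with $F\in\Perf(G_r)$ generate $\cY_r$, so the objects $D_Y\otimes F$ generate $\ker\Phi_r$. By the mirror of Thm.~\ref{thm:KB}(1) and the vanishing of $\rho_\mu(D_Y)$, they are built from objects $q^!Y'\otimes F'$ with $Y'\in\ker\pi_*=\cB_0^\perp$ and $F'\in\Perf(G_r)$. These are right orthogonal to $\cB^\hpd$ by adjunction. Hence $\cB^\hpd\subset\Psi_r\cA$, and equality holds by Step 2. By \eqref{eq:bidual}, the center $\Psi_r\Phi_rq^!(\cB)$ of $\cB^\hpd$ equals $\Psi_r\pi_*(\cB)=\Psi_r\cA_0$. This proves (2).

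\medskip\noindent\emph{Step 5: the primitive components of the dual.}
An object $C\in\cX_k$ lies in $\ker\Psi_k$ if and only if $p\,q_*\kappa(C\otimes F)=0$ for all $F\in\Perf(G_k)$. By Step 3 and Prop.~\ref{prop:star}, the mirror of Step 1 applies to $\cB$. It shows that $\cC'_k$ is the left orthogonal of
\[
\{Y\in\cY_k\mid\Psi_r\Phi_r\theta(Y\otimes F)=0\ \text{for all }F\in\Perf(G_k)\}.
\]
By \eqref{eq:theta} this category is $\ker\Phi_k$. So $\cC'_k=\Psi_k\cC_k$ by \eqref{eq:sod}, which proves (3).
\end{proof}

\begin{corollary}\label{cor:star}
A category with a center is Lefschetz if and only if it satisfies $(*)$.
\end{corollary}

\begin{proof}
Under $(*)$ we have shown that $\cB$ is left Lefschetz and that $\cA\simeq\cB^\hpd$ compatibly with centers. Apply the mirror of Thm.~\ref{thm:HPD}(1) to $\cB$.
\end{proof}

\subsection{Linear sections}
Let $V'\subset V$ be a subbundle of corank $c\le n$, and take $k=N-r-c$, so that $s=c$. We write $\iota$ for the closed immersions induced by $V'\subset V$.

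\begin{proposition}\label{prop:section}
Let $\cA$ be Lefschetz over $G$. Then $\cA'=\cA_{\Gr(r,V')}$ is Lefschetz over $\Gr(r,V')$, with center $\cA'_0=\{A\mid\iota_*A\in\cA^{[c]}\}$. Moreover
\[
(\cA')^\hpd=(\cC_k)_{\Gr(k,V')},\qquad(\cA')^{[t]}=\{A\mid\iota_*A\in\cA^{[c+t]}\}.
\]
\end{proposition}

\begin{proof}
We check $(*)$. The Koszul complex of $U^\vee\otimes V/V'$ shows that $\iota^!\cA_0\subset\cA'_0$, so $\cA'_0$ generates $\cA'$ linearly. We have $\cH(\cA')=(\cX_k)_{\Gr(k,V')}$, and by definition an object $Y$ lies in $(\cA')^\hpd$ exactly when $\iota_*Y\in\cC_k$. So $(\cA')^\hpd$ is the base change of $\cC_k$. It is left admissible, with projector $\Phi_k\Psi_k$.

Denote the projection and the functors $\epsilon_\mu$ for $\cA'$ by $\pi'$ and $\epsilon'_\mu$. For $A\in\cA'$ and $\mu\subset(k-r)\times r$, the object $\iota_*\epsilon'_\mu(A)$ is the fiber of $\pi_*\eta_C$, where
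\[
C=\iota_*\big(\pi'^*A\otimes\Sigma^\mu(K/U)\big).
\]
Filter $\Sigma^{\alpha^t}K^\perp$ using the sequence $0\to(V/V')^\vee\to K^\perp\to(V'/K)^\vee\to0$, and apply Thm.~\ref{thm:KB}(2) to $\pi'$. We find that the coefficient $C_\alpha$ is a shift of
\[
\iota_*A\otimes\Sigma^{\alpha^t/\mu^t}(V/V')^\vee ,
\]
and in particular vanishes unless $\alpha\supset\mu$. Suppose $\iota_*A\in\cA^{[c+t]}$. Then $\epsilon'_\mu(A)=0$ if $t=0$, by Lem.~\ref{lem:key}(2), and also if $h(\mu)>t$, by Lem.~\ref{lem:key}(3). Since $\iota_*(\cA')^{[t]}\subset\cA^{[c+t]}$ by \eqref{eq:LR}, condition $(*)$ holds.

Finally, apply Lem.~\ref{lem:key}(1), \eqref{eq:Koszul} and \eqref{eq:eps} to $\cA'$. They show that $A$ is built from an object of $\cA'_0$ and the objects $\epsilon'_{\nu^t}(A)\otimes\Sigma^\nu U^\vee$ with $\nu\ne0$, where $\epsilon'_{\nu^t}(A)\in\cA'_0$. If $\iota_*A\in\cA^{[c+t]}$, only the terms with $\nu_1\le t$ survive, so $A\in(\cA')^{[t]}$.
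\end{proof}

\section{HPD with degeneracy locus}\label{sec:main}

\subsection{Refined blowing up}
Let $L\subset V^\vee$ be a subbundle of rank $\ell\ge2r$. In this section
\[
k=N-\ell+r,\qquad\text{so that}\quad s=\ell-2r .
\]
Since $L^\vee=V/L^\perp$, we may identify $\Gr(r,L^\vee)$ with $\{K\supset L^\perp\}\subset G_k$, and $\Gr(r,L)$ with $\{W\supset L^\perp\}\subset G^\vee$. Consider the commutative square of forgetful maps
\[
\begin{array}{ccc}
\widetilde Q=\{U\subset K\subset W,\ K\supset L^\perp\}&\xrightarrow{\ \gamma\ }&Q_L=\{U\subset W\supset L^\perp\}\\[3pt]
{\scriptstyle e}\big\downarrow&&\big\downarrow{\scriptstyle\pi}\\[3pt]
\widetilde G=\{U\subset K\supset L^\perp\}&\xrightarrow{\ \beta\ }&G
\end{array}
\]
All four schemes are smooth over $B$. The scheme $\widetilde G$ is the closure of the graph of $G\dashrightarrow\Gr(r,L^\vee)$, that is, the blowing up of the ideal of maximal minors of $U\to L^\vee$. We keep the names $e,j,q$ for the base changes of these maps along $\Gr(r,L^\vee)\subset G_k$, with $q$ now taking values in $Q_L$. Then $\gamma=qj$.

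Let $\cA$ be a $G$-linear category with an arbitrary center. Its blowing up $\widetilde\cA=\cA_{\widetilde G}$ is $\Gr(r,L^\vee)$-linear, and $\cH(\widetilde\cA)=\cA_{\widetilde Q}$.

\begin{definition}\label{def:bl}
The linear section of the dual and the \emph{refined blowing up} are
\begin{align*}
\cA^\hpd_L&=\{Y\in\cA_{Q_L}\mid\pi_*(Y\otimes F)\in\cA_0\ \text{for all }F\in\Perf(\Gr(r,L))\},\\
\rBl_L\cA&=\{C\in\widetilde\cA\mid\beta_*(C\otimes F)\in\cA^{[\ell-2r]}\ \text{for all }F\in\Perf(\Gr(r,L^\vee))\}.
\end{align*}
The center $\widetilde\cA_0$ of $\rBl_L\cA$ is the span of $e_*\gamma^!(\cA^\hpd_L)$.
\end{definition}

The center does lie in $\rBl_L\cA$. Indeed, as in \eqref{eq:Koszul}, the object $\beta_*(e_*j^!q^!Y\otimes F)$ is built from objects $\pi_*(Y\otimes F')\otimes\Sigma^\nu U^\vee$ with $F'\in\Perf(\Gr(r,L))$ and $\nu_1\le\ell-2r$. If $\cA$ is Lefschetz, then Thm.~\ref{thm:HPD} and \S\ref{sec:gen} show that both categories are base changes:
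\begin{equation}\label{eq:bc}
\cA^\hpd_L=(\cA^\hpd)_{\Gr(r,L)},\qquad\rBl_L\cA=(\cC_k)_{\Gr(r,L^\vee)} .
\end{equation}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\cA$ be a $\Gr(r,V)$-linear category with center $\cA_0$, and let $L\subset V^\vee$ be a subbundle of rank $\ell\ge2r$.
\begin{enumerate}
\item The functor $\gamma^!$ induces a $\Gr(r,L)$-linear equivalence
\[
\cA^\hpd_L\simeq(\rBl_L\cA)^\hpd .
\]
\item Suppose $\cA$ is Lefschetz. Then $\rBl_L\cA$ is Lefschetz with center $\widetilde\cA_0$, and $\cA^\hpd_L$ is left Lefschetz with center $\{Y\mid\iota_*Y\in(\cA^\hpd)^{[N-\ell]}\}$, where $\iota\colon\Gr(r,L)\to G^\vee$ is the inclusion. There is a $\Gr(r,L^\vee)$-linear equivalence
\[
(\cA^\hpd_L)^\hpd\simeq\rBl_L\cA ,
\]
and both equivalences preserve centers.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the Lefschetz case.}
By Thm.~\ref{thm:HPD}(1), $\cB=\cA^\hpd$ is left Lefschetz. Apply the mirror of Prop.~\ref{prop:section} to the subbundle $L\subset V^\vee$, whose corank is $N-\ell\le n$. It shows that $\cA^\hpd_L$ is left Lefschetz with the stated center, and that
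\[
(\cA^\hpd_L)^\hpd=(\cC'_k)_{\Gr(r,L^\vee)}\ \subset\ (\cY_k)_{\Gr(r,L^\vee)}=\cH(\cA^\hpd_L).
\]
By Thm.~\ref{thm:HPD}(3) and \eqref{eq:bc}, the functor $\Phi_k=e_*j^!$ identifies this subcategory with $\rBl_L\cA$. Under this identification the projector onto the subcategory is $\Phi_k$ itself.

Now apply the mirror of Thm.~\ref{thm:HPD} to $\cA^\hpd_L$. By part (1), $\rBl_L\cA$ is Lefschetz with center $e_*j^!q^!(\cA^\hpd_L)=\widetilde\cA_0$. By part (2), there is an equivalence $\cA^\hpd_L\simeq(\rBl_L\cA)^\hpd$ preserving centers.

It remains to identify this equivalence, which is the mirror of $p\kappa$. Let $\Delta$ be the embedding of the locus $W=W'$ in
\[
\{U\subset W\supset K\subset W',\ K\supset L^\perp\}.
\]
The equivalence is $e_*j^!\Delta_*q^!$, where $j$ imposes $U\subset K$ and $e$ forgets $W$. The conditions $U\subset K$ and $W=W'$ are transverse, so $j^!\Delta_*\simeq\Delta_*j^!$. Since $e\Delta$ is the identity of $\widetilde Q$, the equivalence is $j^!q^!=\gamma^!$.

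\medskip\noindent\emph{Step 2: an arbitrary center.}
Apply Step 1 to the trivial center of $\cA$. It shows that $\gamma^!\colon\cA_{Q_L}\to\cA_{\widetilde Q}$ is fully faithful, so that $\gamma_*\gamma^!\simeq\mathrm{id}$. It also shows that the image of $\gamma^!$ consists of the objects $Y$ such that $e_*(Y\otimes F)$ lies in the span of $e_*\gamma^!(\cA_{Q_L})$ for all $F\in\Perf(\Gr(r,L))$.

Return to the given center $\cA_0$. From $\beta_*e_*\gamma^!\simeq\pi_*$ we get $\beta_*\widetilde\cA_0\subset\cA_0$. Let $Y\in(\rBl_L\cA)^\hpd$. By the previous paragraph $Y=\gamma^!Y'$ for some $Y'$, and
\[
\pi_*(Y'\otimes F)=\beta_*e_*(Y\otimes F)\in\beta_*\widetilde\cA_0\subset\cA_0 .
\]
Thus $Y'\in\cA^\hpd_L$.

Conversely, let $Y'\in\cA^\hpd_L$. Then $e_*(\gamma^!Y'\otimes F)\in\widetilde\cA_0$ for all $F\in\Perf(\Gr(r,L))$. In particular, the coefficients of $\gamma^!Y'$ with respect to $\widetilde Q=\Gr(\ell-2r,V/K)$ lie in $\rBl_L\cA$. So $\gamma^!Y'$ belongs to $\cH(\rBl_L\cA)$, and hence to $(\rBl_L\cA)^\hpd$.
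\end{proof}

\begin{remark}\label{rmk:JL}
Let $r=1$, let $\cA$ be Lefschetz, and let $D\subset\widetilde G$ be the exceptional divisor. Then $\rBl_L\cA$ is the right orthogonal of the categories $\beta^*\cA_i(i)\otimes\Perf(\PP(L^\vee))$ with $i\ge\ell-1$, and $\gamma^!=\gamma^*(-)\otimes\sO((\ell-2)D)$. After a twist by $\sO((1-\ell)D)$, these become the refined blowing up of \cite{JL} and the equivalence $\gamma^*(-)\otimes\sO(-D)$ found there. That paper uses bounded coherent complexes, which agree with perfect complexes in the smooth case. For the passage from perfect to coherent complexes in general, see \cite{P}.
\end{remark}

\begin{corollary}\label{cor:comp}
Let $\cA$ be Lefschetz, and let $L'\subset L\subset V^\vee$ be subbundles of rank at least $2r$. Then $\rBl_{L'}(\rBl_L\cA)\simeq\rBl_{L'}\cA$ as Lefschetz categories.
\end{corollary}

\begin{proof}
By Thm.~\ref{thm:main}, each side is the HPD of $(\cA^\hpd)_{\Gr(r,L')}$ with respect to some center. The two centers agree by the mirror of the last formula in Prop.~\ref{prop:section}.
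\end{proof}

\subsection{Application to determinantal varieties}

\begin{proposition}\label{prop:Gr}
Let $E\subset V$ be a subbundle of rank $m$, with $r\le m\le N-r$. Then $\cA=\Perf(\Gr(r,E))$ is Lefschetz with center $\Perf(B)$. Its HPD is $\Perf(\Gr(r,E^\perp))$, with center $\Perf(B)$.
\end{proposition}

\begin{proof}
Regard $\Perf(B)$ as a category over $\Gr(r,E^\vee\oplus\sO^r)$ through the subbundle $\sO^r$, and give it the trivial center. Its HPD is $\cA$. By the mirror of Thm.~\ref{thm:HPD}(1), $\cA$ is Lefschetz over $\Gr(r,E\oplus\sO^r)$, and after twisting by a line bundle its center is $\Perf(B)$. The functors $J_\lambda$ do not depend on the ambient bundle, and $\cA^{[m-r]}=\cA$ with $m-r\le n$. So $\cA$ is Lefschetz over $G$ as well.

The product $\Gr(r,E)\times\Gr(r,E^\perp)$ is the zero locus in $\{U\subset E,\ U\subset W\}$ of a regular section of $(E/U)^\vee\otimes\sL^\vee$. Pulling back to it and pushing forward defines a functor $\phi\colon\Perf(\Gr(r,E^\perp))\to\cA^\hpd$, with right adjoint $\phi^!$. For $Y\in\cA^\hpd$, the pushforward of $Y$ to $\Gr(r,E)\times G^\vee$ has the form $\sO\boxtimes F$. By the Koszul complex and Thm.~\ref{thm:KB}(2), the natural map from the pushforward of $\phi^!Y$ on $G^\vee$ to $F$ is invertible. Hence $\phi^!$ is conservative and the unit of $\phi\dashv\phi^!$ is invertible, so $\phi$ is an equivalence. Under the identification $\cA_0=\Perf(B)$, the functor $\pi_*\phi$ is the pushforward to $B$. Its left adjoint is the pullback, whose image is the dual center.
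\end{proof}

Let $\sigma\colon E\to L^\vee$ be any map of vector bundles on $B$, of ranks $m\ge r$ and $\ell\ge2r$. Consider the derived zero loci
\begin{align*}
\widetilde X&=\{(U,U')\mid\sigma(U)\subset U'\}\subset\Gr(r,E)\times\Gr(r,L^\vee),\\
Y&=\{\sL\mid\sigma^\vee(\sL)=0\}\subset\Gr(r,L).
\end{align*}
Embed $E$ in $V=E\oplus L^\vee$ as the graph of $\sigma$, and take $\cA$ as in Prop.~\ref{prop:Gr}. Then $\widetilde\cA=\Perf(\widetilde X)$ and $\cA^\hpd_L=\Perf(Y)$.

\begin{corollary}\label{cor:det}
If $\ell\ge m+r$, then $\widetilde X\to\Gr(r,L^\vee)$ and $Y\to\Gr(r,L)$ are HPD to each other. If $\ell\le m+r$, then $\rBl_L\cA\subset\Perf(\widetilde X)$ is equivalent to the category of perfect complexes on a $\Gr(r,\ell-r)$-bundle over $Y$.
\end{corollary}

\begin{proof}
In the first case $\cA^{[\ell-2r]}=\cA$, so $\rBl_L\cA=\widetilde\cA$. In the second case $N-\ell=m\ge\rk E^\perp-r$, so the center of $\Perf(Y)$ in Thm.~\ref{thm:main}(2) is trivial. Its HPD is then all of $\cH(\Perf(Y))$.
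\end{proof}

\begin{example}
Take $r=2$, $B=\PP^9$ and a general map $\sigma\colon\sO(-1)^5\to\sO^5$. Then $Y\subset\PP^9\times\Gr(2,5)$ is a smooth fivefold with trivial canonical bundle. The refined part of the $15$-dimensional blowing up $\widetilde X$ is the derived category of a $\PP^2$-bundle over $Y$. By Thm.~\ref{thm:HPD}(3), $Y$ is derived equivalent to the deepest stratum $\{\sigma(U)=0\}$ of the degeneracy locus. This last equivalence is the known one for a Grassmannian flop \cite{BLV,DS}.
\end{example}

\subsection{Further examples}

\begin{example}[Trivial center]
For any $X\to\Gr(r,V)$ and any $L$ of rank at least $2r$, the derived schemes
\[
\{(x,U')\in X\times\Gr(r,L^\vee)\mid U_x\text{ maps into }U'\}
\]
and
\[
\{(x,\sL)\in X\times\Gr(r,L)\mid\text{the sections in $\sL$ vanish at }x\}
\]
are HPD to each other. For $r=1$ and a smooth base locus of expected dimension, this is the first case treated in \cite{CT}.
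\end{example}

\begin{example}[Raising the rank]\label{ex:rank}
Let $\cA$ be Lefschetz over $\Gr(r,V)$, and let $0\le c\le n$. Make $\cA$ linear over $\Gr(r+c,V\oplus\sO^c)$ through $U\mapsto U\oplus\sO^c$, and give it the center $\cA^{[c]}$. The new category $\cH$ is $\cX_{N-r-c}$, and the new HPD category is $\cC_{N-r-c}$. The new $\epsilon_\alpha(A)$ is the fiber of $\pi_*\eta_C$ for $C=\pi^*A\otimes\Sigma^\alpha(K/U)$. So Lem.~\ref{lem:key} and \eqref{eq:LR} give $(*)$, and $\cA$ is Lefschetz in rank $r+c$. Starting from $r=1$, the dual is the universal family of Kuznetsov components of linear sections of codimension $c+1$.
\end{example}

\begin{example}[Sharpness]\label{ex:sharp}
If $r\le\ell<2r$, no $r$-plane in $L^\vee$ is orthogonal to an $r$-plane in $L$. So every category over $\Gr(r,L^\vee)$ has HPD zero. On the other hand, $\cA^\hpd_L\ne0$ for $\cA=\Perf(G)$ with the trivial center. Thus the bound $\ell\ge2r$ is optimal.

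Next let $X\subset\PP^2$ be a smooth conic over $\mathbb{C}$, with center $\cA_0=\langle\sO_X\rangle$, and take $L=V^\vee$. The category $\cA^{[1]}$ contains $\sO_X$ and the structure sheaves of points, so it equals $\Perf(X)$. Hence $\rBl_L\cA=\Perf(X)$. The support of an object of $\cA^\hpd$ is a union of fibers of $X\times G^\vee\to G^\vee$. Since no line contains $X$, we have $\cA^\hpd=0$. So the second duality in Thm.~\ref{thm:main} fails here, although $\cA_0$ is admissible and $\cA^{[n]}=\cA$.
\end{example}

\end{document}
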